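\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Cusp-transitive hyperbolic 4-manifolds from a covering by unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rizzi's theorem that four of the six closed orientable flat $3$-manifolds are cusp types of orientable cusp-transitive hyperbolic $4$-manifolds. It rests on a lattice covering of Euclidean space by unit balls and on an explicit permutation representation.
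\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete hyperbolic manifold of finite volume. One calls $M$ \emph{cusp transitive} if any cusp can be carried to any other by an isometry of $M$. The sections of the cusps are then all diffeomorphic to one closed flat manifold, the \emph{type} of the cusps.

If $M$ is orientable and $4$-dimensional, there are six candidates $E_1,\dots,E_6$ for this type \cite[Section 12.3]{MA}. For $i=1,2,4$, the manifold $E_i$ is the mapping torus of a rotation of order $i$ of the square torus. The Hantzsche--Wendt manifold $E_6$ is the only one of the six with holonomy $(\matZ/2)^2$.

Orientable examples with a single cusp were found by Kolpakov and Martelli for $E_1$ \cite{KM} and by Kolpakov and Slavich for $E_2$ \cite{KS}. A cusp-transitive example for $E_6$ is due to Ferrari, Kolpakov and Slavich \cite{FKS}. Rizzi \cite{R} added $E_4$, with a construction that covers all four cases. We give a new proof of his result.

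\begin{thm}[Rizzi]\label{thm:main}
Let $i\in\{1,2,4,6\}$. Then $E_i$ is the cusp type of some orientable, cusp-transitive, complete hyperbolic $4$-manifold of finite volume.
\end{thm}

Chen and Rizzi \cite{CR} later shortened the argument. With the help of a second polytope they also reached $E_3$ and $E_5$, which are not considered here. The proofs of Theorem \ref{thm:main} in \cite{R} and \cite{CR} have three steps.
\begin{enumerate}
\item One takes a Coxeter polytope of Im Hof \cite{IH}, whose geometry is extracted from its diagram by Vinberg's theory.
\item One glues copies of it into a $1$-cusped manifold with corners, determines the facets and corners of the latter, and makes it \emph{developable}. This takes up to eight doublings, with their adjacency tables, in \cite{R}, and a subdivision of layered cubical tessellations in \cite{CR}.
\item One applies Davis' basic construction \cite{D} with an auxiliary Coxeter group, and invokes the virtual torsion-freeness of that group.
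\end{enumerate}

Our proof goes as follows. In the upper half-space we put a unit hemisphere at each point of a body-centred lattice $L$, and call $P$ the region above all of them. The dihedral angles of $P$ are $\frac\pi2$ and $\frac\pi3$. The inequality $s^2+(1-s)^2\le1$ on $[0,1]$ shows that $P$ lies between two horoballs, and this accounts for both the volume and the cusps. We then send the reflection in the hemisphere centred at $v$ to the double transposition that exchanges opposite vertices of a horizontal square centred at $v$, the vertices being read in $E_i$. The kernel of the resulting homomorphism, together with $\pi_1(E_i)$, gives the manifold.

Thus the torsion-free group is written down directly, and we need no finite-volume criterion, face lattice, gluing or form of Selberg's lemma. Apart from the description of the $E_i$ above, the only result we quote is Poincar\'e's theorem for reflection groups.

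The underlying geometry is not new. The polyhedron $P$ is tiled by Im Hof's polytope (Remark \ref{rem:imhof}), and the body-centred pattern and its proportions are visible in \cite[Section 3]{CR}. The plan of taking a regular cover of a $1$-cusped orbifold in which the cusp does not unwrap is Rizzi's. Indexing mirrors by the points of a lattice of small covering radius is an idea of Conway \cite{C}; see also \cite{N,S}. Building manifolds from finite quotients of reflection groups is classical: see \cite{Ve} for colourings and \cite{E} for permutation representations. What we add is the use of $L$ in place of step (1), and the double transpositions, which replace steps (2) and (3).

Section \ref{sec:criterion} reduces the theorem to finding a suitable polyhedron and a suitable homomorphism. These are constructed in Sections \ref{sec:polyhedron} and \ref{sec:hom}, respectively.

\section{Cusp-transitive manifolds from periodic polyhedra}\label{sec:criterion}

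This section gives a criterion for a flat $3$-manifold to be the cusp type of a cusp-transitive manifold.

Given a Euclidean norm $|\cdot|$ on $\matR^3$, we use the model $\matH^4=\{(\xi,t):\xi\in\matR^3,\ t>0\}$ with the metric $(|d\xi|^2+dt^2)/t^2$. Euclidean isometries act isometrically on $\matH^4$ through the coordinate $\xi$.

Let $P\subset\matH^4$ be a convex polyhedron with non-empty interior, whose facets span a locally finite, possibly infinite, family of hyperplanes $H_v$, called \emph{walls}. We call $P$ a \emph{Coxeter polyhedron} if, whenever two distinct walls $H_u,H_v$ meet, the dihedral angle between them that contains $P$ is $\pi/m_{uv}$ for an integer $m_{uv}\ge2$. We write $r_v$ for the reflection in $H_v$, and $W$ for the group generated by all the $r_v$. The following is classical; see \cite{V} or \cite[Chapter 5, \S1]{VS}.\footnote{The case of infinitely many walls also follows from that of finitely many. An element of $W$, or a relation, involves finitely many walls, and these bound a Coxeter polyhedron containing $P$. This gives (1), (3) and the uniqueness in (2), hence discreteness. Finally, a point of an orbit at minimal distance from a fixed interior point of $P$ lies in $P$.}

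\begin{thm}[Poincar\'e's theorem for reflection groups]\label{thm:poincare}
Let $P$ be a Coxeter polyhedron. Then:
\begin{enumerate}
\item $W$ is presented by the generators $r_v$, the relations $r_v^2=1$, and the relations $(r_ur_v)^{m_{uv}}=1$ for the pairs of distinct walls that meet;
\item $W$ is discrete, and each of its orbits meets $P$ in exactly one point;
\item the stabilizer $W_p$ of a point $p\in P$ is generated by the $r_v$ with $p\in H_v$.
\end{enumerate}
\end{thm}

Now let $B$ be a discrete group of orientation-preserving Euclidean isometries that acts freely and cocompactly on $\matR^3$ and preserves the Coxeter polyhedron $P$. It permutes the walls, so it normalizes $W$.

\begin{prop}\label{prop:criterion}
Suppose that:
\begin{itemize}
\item[(a)] $\{t>1\}\subset P\subset\{t\ge\varepsilon\}$ for some $\varepsilon>0$;
\item[(b)] there is a homomorphism $\varphi$ from $W$ to a finite group that is injective on $W_p$ for every $p\in P$ and satisfies $\varphi(bwb^{-1})=\varphi(w)$ for all $b\in B$, $w\in W$.
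\end{itemize}
Then $\matR^3/B$ is the cusp type of an orientable, cusp-transitive, complete hyperbolic $4$-manifold of finite volume.
\end{prop}

\begin{proof}
Consider the group $\Gamma=WB$, and let $g=wb$ with $w\in W$, $b\in B$. Since $bP=P$, Theorem \ref{thm:poincare}(2) gives
\begin{equation}\label{eq:key}
p\in P\ \text{ and }\ gp\in P\quad\Longrightarrow\quad gp=bp\ \text{ and }\ w\in W_{bp}.
\end{equation}
If moreover $p$ is an interior point of $P$, then so is $bp$, and $w=1$ by Theorem \ref{thm:poincare}(3). Hence $W\cap B$ is trivial, and an element of $\Gamma$ that sends an interior point of $P$ into $P$ belongs to $B$. In particular $\Gamma$ is discrete, because $B$ is.

By (b), the formula $\varphi(wb)=\varphi(w)$ extends $\varphi$ to a homomorphism on $\Gamma=W\rtimes B$. Let $\Lambda$ be the group of orientation-preserving elements of its kernel. It is normal and of finite index in $\Gamma$, and it contains $B$.

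The group $\Lambda$ acts freely. Indeed, suppose that $g=wb\in\Lambda$ fixes a point $p$. After conjugating by an element of $W$, we may assume $p\in P$. Then \eqref{eq:key} gives $bp=p$, so $b=1$, and $w\in W_p\cap\ker\varphi$, so $w=1$. Therefore $M=\matH^4/\Lambda$ is a complete orientable hyperbolic manifold, on which the finite group $\Gamma/\Lambda$ acts by isometries.

The horoball $U=\{t>1\}$ lies in the interior of $P$, so $gU\cap U=\emptyset$ for $g\in\Gamma\setminus B$. Thus distinct $\Gamma$-translates of $U$ are disjoint, and the stabilizer of $gU$ in $\Gamma$ is $gBg^{-1}$, which lies in $\Lambda$. It follows that the image of $\Gamma U$ in $M$ is a finite disjoint union of cusps isometric to $U/B$, permuted transitively by $\Gamma/\Lambda$.

The rest of $M$ is the image of $\Gamma(P\setminus U)$. It is compact, because $\Lambda$ has finite index and the closed set $P\setminus U\subset\matR^3\times[\varepsilon,1]$ is compact modulo $B$. So $M$ has finite volume and no other cusps.
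\end{proof}

\section{The polyhedron}\label{sec:polyhedron}

Here we construct a Coxeter polyhedron satisfying (a). From now on $\matR^3$ carries the Euclidean norm
\[
|(x,y,z)|^2=\frac{3x^2+3y^2+2z^2}{4},
\]
and $L\subset\matZ^3$ is the lattice of the points whose three coordinates have the same parity. We call $z$ the \emph{level} of the point $(x,y,z)$.

\begin{lemma}\label{lem:lattice}
The lattice $L$ has the following properties.
\begin{enumerate}
\item Its non-zero vectors of length less than $2$ are $(\pm1,\pm1,\pm1)$ and $(0,0,\pm2)$, of squared length $2$, and $(\pm2,0,0)$ and $(0,\pm2,0)$, of squared length $3$.
\item Every point of $\matR^3$ is at distance less than $1$ from $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $3x^2+3y^2+2z^2<16$, the integers $x,y,z$ lie between $-2$ and $2$. If they are odd, they all equal $\pm1$. If they are even, at most one is non-zero. This proves (1).

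Given a point of $\matR^3$, let $\alpha,\beta,\gamma\in[0,1]$ be the distances of its coordinates from the set of even integers. Their distances from the set of odd integers are $1-\alpha,1-\beta,1-\gamma$. So there are points of $L$ at distances
\[
d_0=|(\alpha,\beta,\gamma)|,\qquad d_1=|(1-\alpha,1-\beta,1-\gamma)|
\]
from the given one. For $s\in[0,1]$ we have $s^2+(1-s)^2\le1$, with equality only at $s=0,1$. Hence $d_0^2+d_1^2\le(3+3+2)/4=2$. If both $d_0$ and $d_1$ were at least $1$, we would get $d_0=1$ and $\alpha,\beta,\gamma\in\{0,1\}$. But $3\alpha^2+3\beta^2+2\gamma^2=4$ has no such solution. This proves (2).
\end{proof}

\begin{defn}
For $v\in L$, let $H_v\subset\matH^4$ be the hemisphere $|\xi-v|^2+t^2=1$. We set
\[
P=\{(\xi,t)\in\matH^4:\ |\xi-v|^2+t^2\ge1\ \text{ for all } v\in L\}.
\]
\end{defn}

\begin{prop}\label{prop:polyhedron}
The set $P$ is a Coxeter polyhedron with walls $H_v$, $v\in L$, and it satisfies \emph{(a)}. Two distinct walls $H_u,H_v$ meet if and only if $|u-v|<2$. In that case $m_{uv}=2$ if $u$ and $v$ have different levels, and $m_{uv}=3$ if they have the same level.
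\end{prop}

\begin{proof}
The family $\{H_v\}$ is locally finite. Each $H_v$ contains a facet, since its top point $(v,1)$ lies strictly outside all the other hemispheres.

Two distinct hemispheres $H_u,H_v$ meet exactly when $|u-v|<2$. Their radii at a common point then make an angle $\pi-\theta$, where $\theta$ is the dihedral angle containing $P$. By the law of cosines, $|u-v|^2=2+2\cos\theta$. By Lemma \ref{lem:lattice}(1), $\theta=\frac\pi2$ if the levels differ and $\theta=\frac\pi3$ if they agree.

The distance from $L$ is a continuous periodic function on $\matR^3$, so by Lemma \ref{lem:lattice}(2) it has a maximum $\rho<1$. Then (a) holds with $\varepsilon=\sqrt{1-\rho^2}$.
\end{proof}

\begin{rem}\label{rem:imhof}
The part of $P$ above the prism $\{0\le y\le x\le1,\ 0\le z\le1\}$ is the polytope of Im Hof employed in \cite{R,CR}. We do not use this fact.
\end{rem}

\section{The homomorphisms}\label{sec:hom}

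It remains to realize $\pi_1(E_i)$ as a group of symmetries of $P$ and to verify (b).

\subsection{The flat manifolds}
We take the usual models of the four flat manifolds, at a large enough scale.

For $i=1,2,4$, let $A_i$ be the rotation of the $(x,y)$-plane by $2\pi/i$. Let $B_i$ be the group of the maps
\[
(x,y,z)\longmapsto\bigl(A_i^k(x,y)+(6l,6m),\ z+6k\bigr),\qquad k,l,m\in\matZ.
\]
Let $B_6$ consist of the four maps sending $(x,y,z)$ to
\[
(x,y,z),\qquad(x+6,\,6-y,\,-z),\qquad(-x,\,y+6,\,6-z),\qquad(6-x,\,-y,\,z+6),
\]
followed by the translations in $12\matZ^3$. Modulo these translations the four maps form a Klein four-group, so $B_6$ is a group, with holonomy $(\matZ/2)^2$.

Let $B=B_i$ be any of the four groups. It is a discrete cocompact group of orientation-preserving isometries of our norm, and the formulas show that:
\begin{itemize}
\item[(B1)] $B$ preserves $\matZ^3$ and $L$, hence $P$, and its linear parts permute the four vectors $(\pm1,\pm1,0)$;
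\item[(B2)] each non-trivial element of $B$ adds a non-zero multiple of $6$ to one of the three coordinates.
\end{itemize}
By (B2) the action is free. The descriptions in the introduction now give $\matR^3/B_i\cong E_i$.

\subsection{The permutations}
Consider the finite set $X=\matZ^3/B$. For $v\in L$, let
\[
Q_v=\{v+(\pm1,\pm1,0)\}\subset\matZ^3.
\]
These are the four vertices of a square centred at $v$, at the level of $v$. If $u,v\in L$ and $|u-v|<2$ (possibly $u=v$), then by Lemma \ref{lem:lattice}(1) two points of $Q_u\cup Q_v$ differ by at most $4$ in each coordinate. So (B2) gives:
\begin{equation}\label{eq:inj}
\text{if $|u-v|<2$, the projection $\matZ^3\to X$ is injective on $Q_u\cup Q_v$.}
\end{equation}

\begin{defn}
Let $\sigma_v\in\Sym(X)$ be the double transposition that exchanges the class of each point of $Q_v$ with the class of the opposite vertex, and fixes the rest of $X$.
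\end{defn}

\begin{prop}\label{prop:hom}
The assignment $r_v\mapsto\sigma_v$ defines a homomorphism $\varphi\colon W\to\Sym(X)$ satisfying \emph{(b)}.
\end{prop}

\begin{proof}
\emph{Relations.} We check the relations of Theorem \ref{thm:poincare}(1), using Proposition \ref{prop:polyhedron}. Clearly $\sigma_v^2=1$. Let $0<|u-v|<2$. If $u$ and $v$ have different levels, then $Q_u$ and $Q_v$ are disjoint. By \eqref{eq:inj}, $\sigma_u$ and $\sigma_v$ have disjoint supports, so $(\sigma_u\sigma_v)^2=1$. If they have the same level, then $u-v$ is $(\pm2,0,0)$ or $(0,\pm2,0)$, and the two squares share a side. By \eqref{eq:inj} their vertices give six distinct elements of $X$, which we number as follows:
\[
\begin{matrix}
1&&2&&3\\
&u&&v&\\
4&&5&&6
\end{matrix}
\qquad\qquad
\sigma_u=(1\;5)(2\;4),\qquad\sigma_v=(3\;5)(2\;6).
\]
The product $\sigma_u\sigma_v=(1\;5\;3)(2\;6\;4)$ has order $3$. Hence $\varphi$ is well defined.

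\emph{Invariance.} By (B1), an element $b\in B$ maps $Q_v$ onto $Q_{bv}$, sending opposite vertices to opposite vertices. It does not change classes in $X$, so $\sigma_{bv}=\sigma_v$. Since $br_vb^{-1}=r_{bv}$, we get $\varphi(bwb^{-1})=\varphi(w)$ for all $w\in W$.

\emph{Injectivity on stabilizers.} Let $p\in P$ and $S=\{v\in L:p\in H_v\}$. The points of $S$ are at mutual distance less than $2$. For $k\in\matZ$, let $G_k$ be the group generated by the $r_v$ with $v\in S$ of level $k$. The points of $L$ of level $k$ form a square grid, in which any two points of $S$ are neighbours. A square grid has no triangles, so $S$ has at most two points of level $k$. Thus $G_k$ is trivial, of order $2$, or dihedral of order $6$, and by the computation above $\varphi(G_k)$ has the same order. So $\varphi$ is injective on $G_k$.

For $k\ne l$, the groups $G_k$ and $G_l$ commute by Proposition \ref{prop:polyhedron}, and we saw that their images have disjoint supports. By Theorem \ref{thm:poincare}(3), each $w\in W_p$ is therefore a finite product $\prod_k w_k$ with $w_k\in G_k$. If $\varphi(w)=1$, the disjointness of the supports forces $\varphi(w_k)=1$ for all $k$, and so $w=1$.
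\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:polyhedron} and \ref{prop:hom}, the polyhedron $P$ and the group $B_i$ satisfy (a) and (b). Proposition \ref{prop:criterion} provides the required manifold, with cusp type $\matR^3/B_i\cong E_i$.
\end{proof}

\end{document}
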